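\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\e}{\mathrm{e}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fs}{\mathsf{F}}
\newcommand{\Ws}{\mathsf{W}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\avg}[1]{\langle #1\rangle_I}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Lacunary series near $L^1$ without tiles]{Lacunary Fourier and
Walsh-Fourier series near $L^1$ without time-frequency analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42A20, 42B20, 42C10}
\keywords{Lacunary Carleson operator, Calder\'on-Zygmund decomposition,
pointwise convergence}

\begin{abstract}
We give a short proof of the theorem, due to Di Plinio and based on work of Lie
and of Do and Lacey, that the lacunary Carleson and Walsh-Carleson operators map
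$L\log\log L\log\log\log\log L(\T)$ into $L^{1,\infty}(\T)$. Consequently,
lacunary partial sums converge almost everywhere on this class. One argument
covers both systems. It uses the classical Calder\'on-Zygmund decomposition, the
$O(q)$ bound on $L^q$ for the conjugate function or for a martingale transform,
and a union bound over the frequencies, which is summed by means of the
convexity of $t\log t$.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{s1}

Identify $\T=\mathbb R/\mathbb Z$ with $[0,1)$. Let $E_l(x)=\e^{2\pi ilx}$, and
let $W_l=\prod_{k\ge0}r_k^{\varepsilon_k(l)}$ be the Walsh-Paley functions,
where $r_k(x)=\operatorname{sign}\sin(2^{k+1}\pi x)$ and $\varepsilon_k(l)$ is
the $k$-th binary digit of $l$. The partial sums of $f\in L^1(\T)$ in the two
systems are
\[
\Fs_nf=\sum_{|l|\le n}\langle f,E_l\rangle E_l,\qquad
\Ws_nf=\sum_{0\le l\le n}\langle f,W_l\rangle W_l .
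\]
Fix $\theta>1$ and a sequence $\nn=\{n_j\}$ of positive integers which is
$\theta$-lacunary, that is, $n_{j+1}\ge\theta n_j$ for all $j$. The symbol $S_n$
will stand for either $\Fs_n$ or $\Ws_n$, and
\[
S^\star f=\sup_{n\in\nn}|S_nf| .
\]
Put $\e_0=1$ and $\e_k=\exp(\e_{k-1})$. We write $\log_k(t)$ for the $k$-fold
iterated logarithm of $\e_k+t$, so that $\log_k(t)\ge1$ for $t\ge0$, and we set
\[
\varphi(t)=t\log_2(t)\log_4(t).
\]
The Orlicz space $L\log_2L\log_4L(\T)$ is defined by any fixed Young function
agreeing with $\varphi$ for large $t$. Our purpose is to give an elementary
proof of the main theorem of Di Plinio \cite{DP}, which we obtain in modular
form.

\begin{theorem}\label{main}
There is a constant $C$, depending only on $\theta$, such that in both the
Fourier and the Walsh-Fourier case
\begin{equation}\label{modular}
\big|\{S^\star f>\lambda\}\big|\le C\int_\T\varphi\Big(\frac{|f|}{\lambda}\Big),
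\qquad f\in L^1(\T),\ \lambda>0.
\end{equation}
In particular, $S^\star$ maps $L\log_2L\log_4L(\T)$ into $L^{1,\infty}(\T)$ with
a bound depending only on $\theta$, and for every $f\in L\log_2L\log_4L(\T)$ one
has $\Fs_{n_j}f\to f$ and $\Ws_{n_j}f\to f$ almost everywhere.
\end{theorem}

The problem goes back to Konyagin \cite{K1,K2}, who showed that lacunary Fourier
sums may diverge in any Orlicz class essentially larger than $L\log_2L$.
Convergence in $L\log_2L\log_3L$ was proved by Do and Lacey \cite{DL} for Walsh
series and by Lie \cite{Lie1} for Fourier series. Both results come from the
inequality
\begin{equation}\label{mixed}
\|S^\star f\|_{1,\infty}\le C\|f\|_1
\log_2\Big(\frac{\|f\|_\infty}{\|f\|_1}\Big).
\end{equation}
In \cite{DP}, a better splitting of $f$ into layers turns \eqref{mixed} into the
$L\log_2L\log_4L$ bound. The Fourier case of \eqref{mixed} is quoted there from
\cite{Lie1}, while the Walsh case is deduced from the estimate
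\begin{equation}\label{weakp}
\|S^\star f\|_{p,\infty}\le C\log_1(p')\|f\|_p,\qquad 1<p\le2 .
\end{equation}
The Fourier case of \eqref{weakp} was derived in \cite{DP2} by adapting Lie's
argument. Lie \cite{Lie2} later showed that the factor $\log_4$ cannot be
removed for Fourier series. The recent preprint \cite{OAI} on convergence of the
full sequence $\Fs_nf$ concerns the smaller class $L\log L$, and so does not
contain Theorem \ref{main}.

The difficulty of Theorem \ref{main} lies in \eqref{mixed}. All the proofs of
this inequality that we know of decompose the operator into tiles and organize
the tiles into trees and forests. We replace that analysis with a direct proof
of the following distributional estimate.

\begin{theorem}\label{dist}
There is a constant $K\ge1$, depending only on $\theta$, such that for all
$f\in L^\infty(\T)$ and all $2\le q<\infty$
\[
\big|\{S^\star f>Kq\}\big|\le K\int_\T|f|\,\big(1+\e^{-q}\log^+|f|\big).
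\]
\end{theorem}

Here is the idea. A partial sum is built from singular integrals $T_m$ applied
to modulated copies $\chi_mf$ of $f$. After a Calder\'on-Zygmund decomposition
$f=g+b$, the modulated bad part $\chi_mb$ no longer has mean zero on the
stopping intervals. We restore the cancellation by subtracting its averages,
\emph{separately for each frequency} $m$. The remainders are controlled by one
integrable function that does not depend on $m$. The averages form step
functions $G_m$, which are uniformly bounded and, by lacunarity, satisfy
$\sum_m\|G_m\|_2^2\lesssim\int|f|\log^+|f|$. Since $\|T_m\|_{q\to q}\lesssim q$,
it remains to apply Chebyshev's inequality to each $T_mG_m$ and add. The origins
of these ingredients are recorded in Section \ref{s5}.

The only nontrivial results that we quote are the following classical ones.
\begin{itemize}
\item The conjugate function $H$, that is, principal value convolution with
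$\cot\pi x$, satisfies $\|Hh\|_q\le\cot(\frac{\pi}{2q})\|h\|_q\le q\|h\|_q$ for
$2\le q<\infty$. This is M.~Riesz's theorem, with the constant of \cite{Pi}.
\item A martingale transform with multipliers in $[-1,1]$ has norm at most $q-1$
on $L^q$ for $2\le q<\infty$ \cite{Bu}. Both here and above, only the order
$O(q)$ matters, so the real-valued statements suffice.
\item The maximal Fej\'er mean and the dyadic maximal function are bounded on
$L^2(\T)$. Both are dominated by a multiple of the Hardy-Littlewood maximal
function; see \cite{Zy}.
\end{itemize}

We close with some notation. Constants implied by $\lesssim$ depend at most on
$\theta$. The average of $h$ over an interval $I$ is $\avg h$, the center of $I$
is $x_I$, and $3I$ is the concentric arc of length $\min\{3|I|,1\}$. Distances
are measured on the circle. For $k\ge0$, $A_k$ denotes averaging over the dyadic
intervals of length $2^{-k}$, and $\Delta_k=A_{k+1}-A_k$. Thus $\Delta_k$ is the
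orthogonal projection onto the span of $\{W_l:2^k\le l<2^{k+1}\}$.

Section \ref{s2} deduces Theorem \ref{main} from Theorem \ref{dist}. Section
\ref{s3} collects standard facts on partial sums, and is the only place where
the two systems are distinguished. Theorem \ref{dist} is proved in Section
\ref{s4}. In Section \ref{s5} we compare the argument with earlier ones and
recover \eqref{mixed} and \eqref{weakp}.

\section{Proof of Theorem \ref{main}}\label{s2}

Since $\varphi(3t)\lesssim\varphi(t)$, inequality \eqref{modular} follows by
scaling from the bound $|\{S^\star f>3\}|\lesssim\int\varphi(|f|)$. As in
\cite{DP}, we split $f$ into the layers
\[
f_k=f\,\one_{\{\e^{k-1}\le\log_2(|f|)<\e^k\}},\qquad k\ge1 .
\]
Then $f=\sum_kf_k$ in $L^1$, whence $S^\star f\le\sum_kS^\star f_k$.

Fix $k\ge1$ and $t\ge k^{-2}$, and put $q=\e^k$ and $h=Kqf_k/t$. Then
\[
\log^+|h|\le\log^+|f_k|+\log(Kqk^2)\lesssim\e^q ,
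\]
so Theorem \ref{dist}, applied to $h$, gives
\[
\big|\{S^\star f_k>t\}\big|=\big|\{S^\star h>Kq\}\big|
\lesssim\|h\|_1\lesssim\frac{\e^k\|f_k\|_1}{t}.
\]
The function $u_k=\min\{1,(S^\star f_k-k^{-2})_+\}$ therefore satisfies
\[
\int_\T u_k=\int_{k^{-2}}^{1+k^{-2}}\big|\{S^\star f_k>t\}\big|\,dt
\lesssim\e^k\log(1+k^2)\|f_k\|_1\lesssim\int_\T\varphi(|f_k|).
\]
The last step holds because $\e^k\lesssim\log_2(|f|)$ and
$\log(1+k^2)\lesssim\log_4(|f|)$ wherever $f_k\ne0$. As $\sum_kk^{-2}<2$, at any
point where $S^\star f>3$ we have $\sum_k(S^\star f_k-k^{-2})_+>1$, and hence
$\sum_ku_k\ge1$. Thus
\[
\big|\{S^\star f>3\}\big|\le\sum_k\int_\T u_k\lesssim\int_\T\varphi(|f|),
\]
and \eqref{modular} follows.

If $f$ lies in the unit ball of $L\log_2L\log_4L(\T)$, then
$\int\varphi(|f|)\lesssim1$. For $\lambda\ge1$ we have
$\varphi(t/\lambda)\le\varphi(t)/\lambda$, so \eqref{modular} gives
$\lambda|\{S^\star f>\lambda\}|\lesssim1$. For $\lambda<1$ this bound is
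trivial. Hence $S^\star$ maps the Orlicz space into $L^{1,\infty}(\T)$.

Finally, $\varphi$ is doubling, so the polynomials of either system are dense in
the Orlicz space: truncate $f$, then approximate in $L^2$. For any such
polynomial $Q$,
\[
\limsup_{j\to\infty}|S_{n_j}f-f|\le S^\star(f-Q)+|f-Q| .
\]
The right side tends to zero in measure as $Q\to f$ in norm, and almost
everywhere convergence follows.\qed

\section{Modulated singular integrals and an $L^2$ estimate}\label{s3}

\subsection{A common form for the two operators}
In the Fourier case, let $P=\frac12(\mathrm{Id}+A_0+iH)$ be the projection onto
the nonnegative frequencies, and define
\[
\Lambda=\nn\cup\{-n-1:n\in\nn\},\qquad\chi_m=E_m,\qquad T_m=P .
\]
In the Walsh case, define
\[
\Lambda=\{n+1:n\in\nn\},\qquad\chi_m=W_m,\qquad
T_m=\sum_{k\ge0}\varepsilon_k(m)\Delta_k .
\]
From now on $m$ ranges over $\Lambda$. In both cases $|\chi_m|=1$ almost
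everywhere, and each block $\{2^k\le|m|<2^{k+1}\}$ contains $O_\theta(1)$
elements of $\Lambda$.

\begin{lemma}\label{basic}
Let $h\in L^\infty(\T)$.
\begin{enumerate}
\item[(a)] $S^\star h\le2\sup_m|T_m(\chi_mh)|$ almost everywhere.
\item[(b)] $\|T_mh\|_q\le C_0q\|h\|_q$ for $2\le q<\infty$, with $C_0$ an
absolute constant.
\item[(c)] If $h$ vanishes outside a dyadic interval $I$ and has mean zero, then
\[
|T_mh(x)|\lesssim\frac{|I|\,\|h\|_1}{\dist(x,x_I)^2}
\qquad\text{for a.e. }x\notin3I.
\]
\item[(d)] The numbers $\alpha_{mk}=\|\Delta_k\chi_m\|_\infty$ satisfy
\[
\sup_m\sum_k\alpha_{mk}+\sup_k\sum_m\alpha_{mk}\lesssim1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (b) is immediate from the bounds for $H$ and for martingale transforms
quoted in Section \ref{s1}.

\emph{Fourier case.} Part (a) follows from
\[
\Fs_nh=E_{-n}P(E_nh)-E_{n+1}P(E_{-n-1}h).
\]
Under the assumptions of (c), for almost every $x\notin3I$,
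\[
Ph(x)=\frac i2\int_I\big(\cot\pi(x-y)-\cot\pi(x-x_I)\big)h(y)\,dy ,
\]
and the mean value theorem gives the claim. For (d), note that
$|A_kE_m-E_m|\le2\pi|m|2^{-k}$ and $|A_kE_m|\le2^k/(\pi|m|)$. Hence
\[
\alpha_{mk}\lesssim\min\{|m|2^{-k},\,2^k/|m|\},
\]
and both sums are dominated by geometric series.

\emph{Walsh case.} We have $W_lW_m=W_{l\oplus m}$, where $\oplus$ is digitwise
addition modulo $2$. Moreover, $l<m$ exactly when $l\ne m$ and
$\varepsilon_k(m)=1$ for the index $k$ with $2^k\le l\oplus m<2^{k+1}$. This
gives the classical identity $\Ws_{m-1}h=W_mT_m(W_mh)$, and (a) follows. Under
the assumptions of (c), every $A_kh$ vanishes outside $I$, and so does $T_mh$.
Finally, $\alpha_{mk}$ equals $1$ if $2^k\le m<2^{k+1}$ and $0$ otherwise, which
proves (d).
\end{proof}

\subsection{The $L^2$ estimate}
The next lemma goes back to Kolmogorov \cite{Ko}. We include the usual proof.

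\begin{lemma}\label{L2}
$\|S^\star h\|_2\lesssim\|h\|_2$ for all $h\in L^2(\T)$.
\end{lemma}

\begin{proof}
In the Fourier case, let $V_nh$ be the $n$-th Fej\'er mean of $h$. By Parseval's
identity and lacunarity,
\[
\sum_{n\in\nn}\|S_nh-V_nh\|_2^2
=\sum_{l\ne0}|\langle h,E_l\rangle|^2
\sum_{n\in\nn,\ n\ge|l|}\frac{l^2}{(n+1)^2}\lesssim\|h\|_2^2 .
\]
In the Walsh case, let $V_n=A_k$, where $2^k\le n<2^{k+1}$. Then
$\|S_nh-V_nh\|_2\le\|\Delta_kh\|_2$, and each $k$ occurs $O_\theta(1)$ times, so
the same sum is again $\lesssim\|h\|_2^2$. In both cases $\sup_n|V_nh|$ is
controlled in $L^2$ by the maximal theorem, and
\[
S^\star h\le\sup_n|V_nh|+\Big(\sum_{n\in\nn}|S_nh-V_nh|^2\Big)^{1/2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{dist}}\label{s4}

By splitting $f$ into the positive and negative parts of its real and imaginary
parts, we may assume that $f\ge0$. We may also assume that $\|f\|_1\le1$, since
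otherwise there is nothing to prove.

Let $\II$ be the family of maximal dyadic intervals $I$ with $\avg f>1$, and put
\[
b=\sum_{I\in\II}(f-\avg f)\one_I,\qquad g=f-b .
\]
As usual,
\[
1<\avg f\le2,\qquad\avg{|b|}\le4,\qquad\sum_{I\in\II}|I|\le\|f\|_1,\qquad
\|g\|_2^2\le2\|f\|_1 .
\]
For each frequency $m\in\Lambda$, write $\chi_mb=B_m+G_m$, where
\[
G_m=\sum_{I\in\II}\avg{\chi_mb}\one_I .
\]
Then $|G_m|\le4$, and each $B_m\one_I$ has mean zero and $L^1$ norm at most
$8|I|$. By Lemma \ref{basic}(a),
\begin{equation}\label{three}
S^\star f\le S^\star g+2\sup_m|T_mB_m|+2\sup_m|T_mG_m| .
\end{equation}

For the first term, Lemma \ref{L2} gives
\begin{equation}\label{first}
\big|\{S^\star g>1\}\big|\lesssim\|g\|_2^2\lesssim\|f\|_1 .
\end{equation}

For the second, let $\Omega=\bigcup_{I\in\II}3I$. The series
$B_m=\sum_IB_m\one_I$ converges in $L^2$, so Lemma \ref{basic}(b),(c) show that
for almost every $x\notin\Omega$
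\[
\sup_m|T_mB_m(x)|\lesssim\mu(x):=\sum_{I\in\II}
\frac{|I|^2}{\dist(x,x_I)^2}\one_{\T\setminus3I}(x).
\]
The majorant $\mu$ does not depend on $m$, and $\|\mu\|_1\lesssim\sum_I|I|$.
Hence
\begin{equation}\label{second}
\Big|\Big\{\sup_m|T_mB_m|>1\Big\}\Big|\lesssim|\Omega|+\|\mu\|_1
\lesssim\|f\|_1 .
\end{equation}

For the third term we need the following Bessel-type inequality, which is a
local form of Zygmund's inequality for lacunary coefficients.

\begin{lemma}\label{bessel}
For every $I\in\II$,
\[
\sum_{m\in\Lambda}|\avg{\chi_mb}|^2\lesssim\avg{f\log^+f}.
\]
\end{lemma}

Multiplying by $|I|$ and summing over $\II$, we obtain
$\sum_m\|G_m\|_2^2\lesssim\int f\log^+f$. Now use Chebyshev's inequality in
$L^q$, Lemma \ref{basic}(b), and $|G_m|\le4$:
\begin{align}
\Big|\Big\{\sup_m|T_mG_m|>4\e C_0q\Big\}\Big|
&\le\sum_m\frac{\|T_mG_m\|_q^q}{(4\e C_0q)^q}
\le\sum_m\frac{\|G_m\|_q^q}{(4\e)^q}\notag\\
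&\le\e^{-q}\sum_m\|G_m\|_2^2\lesssim\e^{-q}\int_\T f\log^+f .\label{third}
\end{align}
Outside the three sets estimated in \eqref{first}, \eqref{second} and
\eqref{third}, inequality \eqref{three} gives $S^\star f\le3+8\e C_0q$ almost
everywhere. Theorem \ref{dist} is thus reduced to Lemma \ref{bessel}.

\begin{proof}[Proof of Lemma \ref{bessel}]
Let $|I|=2^{-k_0}$, and put $a_k=\avg{|\Delta_kf|}$ for $k\ge k_0$. On $I$ we
have $b=\sum_{k\ge k_0}\Delta_kf$, with convergence in $L^2$. For these $k$, the
projection $\Delta_k$ commutes with multiplication by $\one_I$, so
\[
|\avg{\chi_mb}|=\Big|\sum_{k\ge k_0}\avg{(\Delta_k\chi_m)(\Delta_kf)}\Big|
\le\sum_{k\ge k_0}\alpha_{mk}a_k .
\]
By the Cauchy-Schwarz inequality and Lemma \ref{basic}(d),
\begin{equation}\label{schur}
\sum_m|\avg{\chi_mb}|^2
\le\sum_m\Big(\sum_k\alpha_{mk}\Big)\Big(\sum_{k\ge k_0}\alpha_{mk}a_k^2\Big)
\lesssim\sum_{k\ge k_0}a_k^2 .
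\end{equation}

Let $\eta(t)=t\log t$, with $\eta(0)=0$. For $u>0$ and $|v|\le u$,
\begin{equation}\label{twopoint}
\frac{v^2}{u}\le\eta(u+v)+\eta(u-v)-2\eta(u).
\end{equation}
Indeed, both sides vanish to second order at $v=0$, and the second derivative in
$v$ of the right side is $2u/(u^2-v^2)\ge2/u$. On a dyadic interval of length
$2^{-k}$, the function $A_kf$ is a constant $u$, and $A_{k+1}f$ takes values
$u\pm v$ on the two halves, with $|v|\le u$ because $f\ge0$. Read $0/0$ as $0$.
The Cauchy-Schwarz inequality, the bound $\avg{A_kf}=\avg f\le2$, and
\eqref{twopoint} then give
\[
a_k^2\le\avg{A_kf}\Big\langle\frac{|\Delta_kf|^2}{A_kf}\Big\rangle_I
\le4\big\langle\eta(A_{k+1}f)-\eta(A_kf)\big\rangle_I .
\]
The right side telescopes. Since $\eta(\avg f)\ge0$, Jensen's inequality yields,
for every $N>k_0$,
\[
\sum_{k_0\le k<N}a_k^2\le4\avg{\eta(A_Nf)}\le4\avg{\eta(f)}
\le4\avg{f\log^+f}.
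\]
Together with \eqref{schur}, this proves the lemma. The proofs of Theorems
\ref{dist} and \ref{main} are complete.
\end{proof}

\section{Remarks and complements}\label{s5}

\subsection{A comparison with earlier arguments}
The ingredients above are not new individually. Replacing a modulated function
by its local averages, with an error controlled by a Marcinkiewicz function such
as $\mu$, and then using exponential bounds for the conjugate function, is a
device from Carleson's paper \cite{Ca}. Do and Lacey \cite{DL} brought Zygmund's
inequality on stopping intervals into the present problem. Lie \cite{Lie1}
combined it with averages of demodulated adjoint tree operators. The use of an
exponential estimate to absorb the loss in Zygmund's inequality, at the price of
a logarithm, is the mechanism of the Walsh proof in \cite{DP}. A related
logarithmic bound, for maxima of finitely many sparse operators, is due to
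Karagulyan and Lacey \cite{KL}.

The proof of Lemma \ref{bessel} is Pinsker's inequality combined with the chain
rule for entropy, as in the proof of Chang's inequality in \cite{IMR}. The
summation in Section \ref{s2} is the argument of Stein and N.~Weiss \cite{SW}
for adding functions in $L^{1,\infty}$ (see also Kalton \cite{Ka}), applied to
the layers of \cite{DP}.

What we add is the observation that these tools can be applied directly to the
partial sums. Following the multi-frequency decomposition of Nazarov, Oberlin
and Thiele \cite{NOT}, the papers \cite{DL,DP} build a single good function that
carries the local coefficients at all frequencies. That function is not
uniformly bounded, and the maximal operator still has to be estimated on it,
which is done with tiles and trees. In the Fourier case the corresponding bad
part is a further obstacle, as pointed out in \cite{DP}. Here each $T_m$
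receives its own function $G_m$. Since $G_m$ carries just one frequency, it is
bounded, and the scalar $L^q$ inequality suffices. Since $T_m$ needs
cancellation only at that frequency, the bad part is handled by the ordinary
kernel estimate.

\subsection{The mixed and weak-$L^p$ bounds}
Theorem \ref{dist} also gives \eqref{mixed} and \eqref{weakp} for both systems.

For \eqref{mixed}, normalize $\|f\|_1=1$ and take $q=2\log_2(\|f\|_\infty)$.
Applying the theorem to $f/\lambda$ gives
$|\{S^\star f>Kq\lambda\}|\lesssim1/\lambda$ for $\lambda\ge1$. The same bound
is trivial for $\lambda<1$.

For \eqref{weakp}, we may assume by truncation that $f$ is bounded. Take
$q=2\log_1(p')$, so that $\e^{-q}\log t\le t^{p-1}$ for $t\ge1$. Apply Lemma
\ref{L2} to $f\one_{\{|f|\le1\}}$ and Theorem \ref{dist} to
$f\one_{\{|f|>1\}}$. This gives
\[
\big|\{S^\star f>1+Kq\}\big|\lesssim\int_{\{|f|\le1\}}|f|^2
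+\int_{\{|f|>1\}}|f|^p\le\|f\|_p^p ,
\]
and \eqref{weakp} follows by scaling.

\begin{thebibliography}{99}

\bibitem{Bu} D.~L. Burkholder, \emph{Boundary value problems and sharp
inequalities for martingale transforms}, Ann. Probab. \textbf{12} (1984),
647--702.

\bibitem{Ca} L.~Carleson, \emph{On convergence and growth of partial sums of
Fourier series}, Acta Math. \textbf{116} (1966), 135--157.

\bibitem{DP} F.~Di Plinio, \emph{Lacunary Fourier and Walsh-Fourier series near
$L^1$}, Collect. Math. \textbf{65} (2014), 219--232; arXiv:1304.3943.

\bibitem{DP2} F.~Di Plinio, \emph{Weak-$L^p$ bounds for the Carleson and
Walsh-Carleson operators}, C. R. Math. Acad. Sci. Paris \textbf{352} (2014),
327--331; see the appendix of arXiv:1312.0398.

\bibitem{DL} Y.~Do and M.~T. Lacey, \emph{On the convergence of lacunary
Walsh-Fourier series}, Bull. Lond. Math. Soc. \textbf{44} (2012), 241--254.

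\bibitem{IMR} R.~Impagliazzo, C.~Moore and A.~Russell, \emph{An entropic proof
of Chang's inequality}, SIAM J. Discrete Math. \textbf{28} (2014), 173--176.

\bibitem{Ka} N.~J. Kalton, \emph{Convexity, type and the three space problem},
Studia Math. \textbf{69} (1980/81), 247--287.

\bibitem{KL} G.~A. Karagulyan and M.~T. Lacey, \emph{On logarithmic bounds of
maximal sparse operators}, arXiv:1802.00954.

\bibitem{Ko} A.~N. Kolmogorov, \emph{Une contribution \`a l'\'etude de la
convergence des s\'eries de Fourier}, Fund. Math. \textbf{5} (1924), 96--97.

\bibitem{K1} S.~V. Konyagin, \emph{Divergence everywhere of subsequences of
partial sums of trigonometric Fourier series}, Proc. Steklov Inst. Math. (2005),
suppl.~2, S167--S175.

\bibitem{K2} S.~V. Konyagin, \emph{Almost everywhere convergence and divergence
of Fourier series}, International Congress of Mathematicians, Vol.~II, Eur.
Math. Soc., Z\"urich, 2006, 1393--1403.

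\bibitem{Lie1} V.~Lie, \emph{On the pointwise convergence of the sequence of
partial Fourier sums along lacunary subsequences}, J. Funct. Anal. \textbf{263}
(2012), 3391--3411.

\bibitem{Lie2} V.~Lie, \emph{Pointwise convergence of Fourier series (I). On a
conjecture of Konyagin}, J. Eur. Math. Soc. \textbf{19} (2017), 1655--1728;
arXiv:1408.4783.

\bibitem{NOT} F.~Nazarov, R.~Oberlin and C.~Thiele, \emph{A Calder\'on-Zygmund
decomposition for multiple frequencies and an application to an extension of a
lemma of Bourgain}, Math. Res. Lett. \textbf{17} (2010), 529--545.

\bibitem{OAI} OpenAI, \emph{Almost-everywhere Fourier convergence in $L\log L$},
preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Pi} S.~K. Pichorides, \emph{On the best values of the constants in the
theorems of M.~Riesz, Zygmund and Kolmogorov}, Studia Math. \textbf{44} (1972),
165--179.

\bibitem{SW} E.~M. Stein and N.~J. Weiss, \emph{On the convergence of Poisson
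integrals}, Trans. Amer. Math. Soc. \textbf{140} (1969), 35--54.

\bibitem{Zy} A.~Zygmund, \emph{Trigonometric series}, 2nd ed., Vols.~I and II,
Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
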